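\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}^d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Commutation of Sobolev and Lipschitz flows]{Commutation of Sobolev and Lipschitz flows by a pointwise expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rigoni, Stepanov and Trevisan proved that the flow of a Lipschitz vector field commutes with the regular Lagrangian flow of a Sobolev vector field whenever the Lie bracket of the two fields vanishes almost everywhere. We give a short elementary proof, which works with one trajectory at a time and rests on Rademacher's theorem and a single Gronwall estimate. The Sobolev field need only belong to $W^{1,1}_{\loc}$, with no bound on its size or on its divergence.
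\end{abstract}

\maketitle

\section{Introduction}

If the Lie bracket
\[
[V^1,V^2]:=DV^2\,V^1-DV^1\,V^2
\]
of two smooth vector fields on $\R^d$ vanishes, then their flows $F^1$, $F^2$ satisfy
\begin{equation}\label{eq:comm}
F^2_t(F^1_s(x))=F^1_s(F^2_t(x)).
\end{equation}
The textbook proof has two halves. First, $DF^2_t\,V^1=V^1\circ F^2_t$, since both sides solve the same linear ODE in $t$. Second, by the chain rule $F^2_t$ maps integral curves of $V^1$ to integral curves of $V^1$, and uniqueness gives~\eqref{eq:comm}.

For nonsmooth fields the bracket is defined only almost everywhere. F.~Rampazzo and H.J.~Sussmann~\cite{RS} showed that its a.e.\ vanishing still implies~\eqref{eq:comm} when both fields are Lipschitz. C.~Rigoni, E.~Stepanov and D.~Trevisan~\cite[theorem~4.1]{RST} extended this to $V^1\in W^{1,p}$, $p\in[1,\infty]$, and $V^2\in W^{1,\infty}$, where $F^1$ is the regular Lagrangian flow of $V^1$ in the sense of~\cite{DL,Amb}, assumed to exist and to be unique. Their proof estimates the increments of $s\mapsto F^2_t\circ F^1_s$ in integral norms, using maximal functions, pointwise inequalities for Sobolev functions and equiintegrability. It concludes by a criterion for a measure on path space to be concentrated on integral curves.

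Other proofs are available for bounded fields with bounded divergence. M.~Colombo and R.~Tione~\cite{CT} obtain the result from a characterization of commuting flows, which is proved by renormalization and DiPerna--Lions commutator estimates. P.~Bonicatto~\cite{Bon} derives it from the well-posedness of the transport of normal currents, and reaches also fields $V^1$ that are not Sobolev. Under the same bounds, A.~Rebucci and M.~Zizza~\cite{RZ} treat two continuous Sobolev fields in the plane. Finally, S.~Bianchini and L.~Talamini~\cite{BT} prove commutation for two fields in $W^{1,p}_{\loc}$ with $p\geq2$, by Lipschitz truncation and a dyadic decomposition, and show that it may fail for $p<2$.

Here we show that the theorem of~\cite{RST}, in its full generality, needs none of these tools (Theorem~\ref{thm:main}, with a local version in Theorem~\ref{thm:local}). The idea is to take an orbit $y$ of $V^2$ and displace it to the curve $y+hV^1(y)$. For almost every orbit, the vanishing of the bracket says that the displaced curve solves the ODE of $V^2$ up to an error $o(h)$. The stability of Lipschitz ODEs then gives
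\begin{equation}\label{eq:exp}
F^2_t\bigl(x+hV^1(x)\bigr)=F^2_t(x)+hV^1(F^2_t(x))+o(h)\qquad\text{as $h\to0$,}
\end{equation}
for a.e.\ $x$ and every $t$. Almost every trajectory of $F^1$ spends zero time in the exceptional set, so its image under $F^2_t$ can be differentiated directly from the definition of derivative. Only the Lipschitz flow is expanded, and this is why the poor spatial regularity of $F^1$ does no harm.

The plan of the proof is thus the classical one, and its ingredients are not new. Concluding by uniqueness of the regular Lagrangian flow is common to~\cite{RST,CT,Bon}. The linear ODE solved by $V^1\circ F^2_t$ is central in~\cite{CT}, which is the closest earlier work, and the same scheme is sketched formally in~\cite[section~1.1]{BT}. Step~1 below is B.~Fuglede's argument~\cite{Fug} for absolute continuity along almost every curve, used also in~\cite[lemma~B.3]{RST}. Step~2 adapts the usual proof of differentiable dependence on initial data. Our contribution is the observation that in the form~\eqref{eq:exp} the classical proof can be carried out pointwise, with no approximation of the flows and no weak formulation.

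\section{Notation and preliminaries}

\subsection{General notation}
We write $\Leb$ for the Lebesgue measure on $\R^d$ and $B_r$ for the open ball of radius $r$ centered at the origin. Matrices carry the operator norm. Vector fields and their weak derivatives are represented by Borel functions. An \emph{integral curve} of a field $V$ is a locally absolutely continuous curve $\theta$ with $\dot\theta(s)=V(\theta(s))$ for a.e.\ $s$.

\subsection{Lipschitz vector fields}
Let $V\colon\R^d\to\R^d$ be $L$-Lipschitz. By Rademacher's theorem $V$ is differentiable a.e., and its differential coincides a.e.\ with its weak derivative. The classical flow $(F_t)_{t\in\R}$ of $V$ is a group of homeomorphisms, jointly continuous in $(t,x)$, and $F_t$ is $e^{L|t|}$-Lipschitz. Since $F_t^{-1}=F_{-t}$, one has
\begin{equation}\label{eq:jac}
\Leb(F_t^{-1}(A))\leq e^{dL|t|}\Leb(A)\qquad\text{for every Borel $A\subset\R^d$.}
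\end{equation}
Gronwall's lemma gives, for every absolutely continuous $z\colon[-T,T]\to\R^d$,
\begin{equation}\label{eq:gron}
|z(t)-F_t(z(0))|\leq e^{LT}\int_{-T}^T|\dot z-V(z)|\dd\tau\qquad\text{for $|t|\leq T$.}
\end{equation}

\subsection{Regular Lagrangian flows}
Throughout, $I$ is a nondegenerate interval containing zero, possibly $I=\R$.

\begin{definition}
Let $E\subset\R^d$ be a Borel set. A Borel map $(s,x)\in I\times E\mapsto F_s(x)\in\R^d$ is a regular Lagrangian flow of $V$ on $I\times E$ if
\begin{itemize}
\item[(a)] for a.e.\ $x\in E$ the trajectory $s\mapsto F_s(x)$ is an integral curve of $V$ with $F_0(x)=x$;
\item[(b)] for every compact $J\subset I$ there is a $C>0$ such that $\Leb(F_s^{-1}(A))\leq C\Leb(A)$ for all $s\in J$ and all Borel $A\subset\R^d$.
\end{itemize}
The flow is called unique if any two such maps have the same trajectory for a.e.\ $x\in E$. When $E=\R^d$ we speak of a flow on $I$.
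\end{definition}

By~\eqref{eq:jac}, the classical flow of a Lipschitz field is a regular Lagrangian flow on $\R$. The next observation is standard (cf.~\cite[lemma~2.4]{RST}).

\begin{lemma}\label{lm:null}
Let $F$ be a regular Lagrangian flow on $I\times E$ and let $\Leb(N)=0$. Then for a.e.\ $x\in E$ one has $F_s(x)\notin N$ for a.e.\ $s\in I$.
\end{lemma}

\begin{proof}
We may take $N$ Borel. By~(b), the Borel set $\{(s,x)\colon F_s(x)\in N\}$ has a negligible section for every fixed $s$. Now apply Fubini's theorem.
\end{proof}

In particular, changing $V$ on a negligible set does not change its regular Lagrangian flows.

\section{Vanishing Lie bracket and commutativity of the flows}

The following statement contains~\cite[theorem~4.1]{RST} for all $p\in[1,\infty]$, since $W^{1,p}\subset W^{1,1}_{\loc}$ and fields in $W^{1,\infty}(\R^d;\R^d)$ are Lipschitz.

\begin{theorem}\label{thm:main}
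Let $V^1\in W^{1,1}_{\loc}(\R^d;\R^d)$ have a unique regular Lagrangian flow $F^1$ on $I$, and let $V^2\colon\R^d\to\R^d$ be $L$-Lipschitz with classical flow $F^2$. If $[V^1,V^2]=0$ a.e., then
\begin{itemize}
\item[(i)] for every $t\in\R$ and a.e.\ $x\in\R^d$, the identity~\eqref{eq:comm} holds for all $s\in I$;
\item[(ii)] after $F^1$ is redefined on a negligible set of initial points, \eqref{eq:comm} holds for all $x\in\R^d$, $s\in I$ and $t\in\R$.
\end{itemize}
\end{theorem}

\begin{proof}
Steps 1--3 prove~(i). Step~4 only rearranges the negligible sets.

\smallskip
\emph{Step 1: $V^1$ along the orbits of $V^2$.}
Take smooth fields $U_n$, $n\geq1$, with $\|U_n-V^1\|_{W^{1,1}(B_n)}\leq2^{-n}$. Then $U_n\to V^1$ a.e., so we may assume that $V^1=\lim_nU_n$ at every point where this limit exists in $\R^d$. The function
\[
g:=\sum_n\mathbf 1_{B_n}|DU_n-DV^1|
\]
is integrable, hence by~\eqref{eq:jac}
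\[
\int_{\R^d}\int_{-T}^Tg(F^2_\tau(x))\dd\tau\dd x\leq2Te^{dLT}\|g\|_{L^1}<\infty\qquad\text{for every $T>0$.}
\]
Thus for a.e.\ $x$ the sequence $U_n(x)$ converges and $g$ is locally integrable along the orbit $y(\tau):=F^2_\tau(x)$. Fix such an $x$. Each arc $y([-T,T])$ lies in $B_n$ for large $n$, so $\int_{-T}^T|DU_n(y)-DV^1(y)|\dd\tau$ tends to zero, being eventually the general term of a convergent series. Since $V^2$ is bounded on the arc, we can let $n\to\infty$ in
\[
U_n(y(t))=U_n(x)+\int_0^tDU_n(y)V^2(y)\dd\tau .
\]
It follows that $U_n(y(t))$ converges for every $t$, and by our choice of $V^1$
\begin{equation}\label{eq:ac}
V^1(y(t))=V^1(x)+\int_0^tDV^1(y)V^2(y)\dd\tau\qquad\text{for every $t\in\R$.}
\end{equation}

\smallskip
\emph{Step 2: Expansion of $F^2_t$ in the direction $V^1$.}
At a.e.\ point of $\R^d$ the field $V^2$ is differentiable and $DV^1V^2=DV^2V^1$. By Lemma~\ref{lm:null}, for a.e.\ $x$ both facts hold at $y(\tau)$ for a.e.\ $\tau$. Let $N$ be the negligible set of those $x$ for which this or~\eqref{eq:ac} fails, and fix $x\notin N$. Then $w:=V^1\circ y$ is locally absolutely continuous and $\dot w=DV^2(y)w$ a.e. Therefore the curve $z_h:=y+hw$ satisfies
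\[
|\dot z_h-V^2(z_h)|=\bigl|V^2(y)+hDV^2(y)w-V^2(y+hw)\bigr|\qquad\text{a.e.}
\]
The right-hand side is at most $2L|h||w|$. For a.e.\ $\tau$ it is $o(h)$ as $h\to0$, because $V^2$ is differentiable at $y(\tau)$. By dominated convergence its integral over $[-T,T]$ is $o(h)$, so~\eqref{eq:gron} gives $F^2_t(z_h(0))=z_h(t)+o(h)$ for $|t|\leq T$. This is~\eqref{eq:exp}, which thus holds for every $x\notin N$ and every $t\in\R$.

\smallskip
\emph{Step 3: Proof of \textup{(i)}.}
By Lemma~\ref{lm:null}, for a.e.\ $x$ the trajectory $\theta(s):=F^1_s(x)$ satisfies $\dot\theta(s)=V^1(\theta(s))$ and $\theta(s)\notin N$ for a.e.\ $s$. At each such $s$, and for every $t$, the Lipschitz continuity of $F^2_t$ and~\eqref{eq:exp} yield
\begin{align*}
F^2_t(\theta(s+h))&=F^2_t\bigl(\theta(s)+hV^1(\theta(s))\bigr)+o(h)\\
&=F^2_t(\theta(s))+hV^1\bigl(F^2_t(\theta(s))\bigr)+o(h).
\end{align*}
Hence the locally absolutely continuous curve $F^2_t\circ\theta$ is an integral curve of $V^1$. Together with~\eqref{eq:jac}, this shows that for each fixed $t$ the map
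\[
(s,x)\mapsto H^t_s(x):=F^2_{-t}\bigl(F^1_s(F^2_t(x))\bigr)
\]
is a regular Lagrangian flow of $V^1$ on $I$, the constants in~(b) being those of $F^1$ multiplied by $e^{2dL|t|}$. By uniqueness, for a.e.\ $x$ one has $H^t_s(x)=F^1_s(x)$ for all $s\in I$, which is~(i).

\smallskip
\emph{Step 4: Proof of \textup{(ii)}.}
After a change on a negligible set, all trajectories of $F^1$ are continuous, and then so are all the curves $s\mapsto H^t_s(x)$. Let $Z$ be the set of those $x$ for which this curve is the same for a.e.\ $t\in\R$. Equivalently, $H^t_s(x)=H^{t'}_s(x)$ for a.e.\ $(t,t')$ and all rational $s\in I$, so $Z$ is Borel. Define the Borel map
\[
\bar F_s(x):=\int_0^1H^t_s(x)\dd t\quad\text{if $x\in Z$},\qquad\bar F_s(x):=x\quad\text{if $x\notin Z$},
\]
so that on $Z$ the trajectory of $\bar F$ is the common curve. By Step~3 and Fubini's theorem, a.e.\ $x$ belongs to $Z$ and has the same trajectory under $\bar F$ and $F^1$. Finally, the identity
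\[
H^t_s(F^2_\tau(x))=F^2_\tau\bigl(H^{t+\tau}_s(x)\bigr)
\]
shows that $Z$ and its complement are invariant under $F^2$, and that $\bar F_s\circ F^2_\tau=F^2_\tau\circ\bar F_s$ on $Z$. On the complement the last equality is trivial.
\end{proof}

\begin{remark}\label{rm:version}
The conclusion of~\cite[theorem~4.1]{RST} is stated for a.e.\ $x$ and all $s,t$. With this order of quantifiers it has to refer to a suitable version of $F^1$, which is what~(ii) provides. Indeed, in $\R^2$ let $V^1=0$ and $V^2=e_1$, and set $F^1_s(x):=x$ if $x_1\neq0$ and $F^1_s(x):=x+se_2$ if $x_1=0$. This is a regular Lagrangian flow of $V^1$, but~\eqref{eq:comm} fails at every $x$ with $x_1\neq0$ for $t=-x_1$ and $s\neq0$.
\end{remark}

\begin{remark}
As in~\cite{RST}, uniqueness of $F^1$ is a hypothesis, used once to identify two flows. It is in fact known to hold whenever $F^1$ exists (see Appendix~\ref{app}). Consequently it makes no difference whether one assumes it on all of $I$ or only on a smaller interval around zero.
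\end{remark}

The same argument gives the counterpart of the local result~\cite[theorem~4.2]{RST}. Let $\Omega\subset\R^d$ be open and let $\bar T\colon\Omega\to(0,+\infty]$ be Borel. By a \emph{local regular Lagrangian flow} we mean a Borel map $F_s(x)\in\Omega$, defined for $x\in\Omega$ and $|s|<\bar T(x)$, with the following property: for each $T>0$, almost all of $\{\bar T>T\}$ is a countable union of Borel sets $E$ such that $F$ is a regular Lagrangian flow on $[-T,T]\times E$. We call $F$ \emph{unique} if every regular Lagrangian flow of the same field, on any set $[-T,T]\times E$, agrees with $F$ for a.e.\ $x\in E$ as long as both are defined. For Sobolev fields this is again automatic by Appendix~\ref{app}.

\begin{theorem}\label{thm:local}
Let $V^1\in W^{1,1}_{\loc}(\Omega;\R^d)$ have a unique local regular Lagrangian flow $F^1$, and let $V^2\colon\Omega\to\R^d$ be locally Lipschitz with classical local flow $F^2$. Suppose that $[V^1,V^2]=0$ a.e.\ in $\Omega$. Then there are a representative of $V^1$ and a Borel function $T$, with $0<T<\bar T$ a.e., such that
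\begin{itemize}
\item[(i)] for a.e.\ $x\in\Omega$ and every $|t|\leq T(x)$, the curve $s\mapsto F^2_t(F^1_s(x))$, $|s|\leq T(x)$, is an integral curve of $V^1$ issuing from $F^2_t(x)$;
\item[(ii)] for every $t$ and a.e.\ $x$ with $T(x)\geq|t|$, the identity~\eqref{eq:comm} holds for all $|s|\leq T(x)$ for which its right-hand side is defined.
\end{itemize}
\end{theorem}

\begin{proof}
Cover almost all of $\Omega$ by countably many disjoint open balls with closures in $\Omega$, and work in one of them, say $B$. Multiply both fields by a function in $C^\infty_c(\Omega)$ equal to one on $B$. This gives a Sobolev field and a Lipschitz field on $\R^d$ whose bracket vanishes a.e.\ in $B$. Orbits of the new Lipschitz field are orbits of $V^2$ while they stay in $B$. On $B$ we choose the representative of $V^1$ given by Step~1, which does not involve the bracket. Step~2 uses the bracket only along the arc $y([-T,T])$. Hence there is a negligible set $N$ such that~\eqref{eq:exp} holds for $|t|\leq T$ at every $x\notin N$ whose arc lies in $B$.

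For a.e.\ $x\in B$, by continuity there is a least positive integer $k$ such that $1/k<\bar T(x)$ and $F^2_t(F^1_s(x))\in B$ for all $|s|,|t|\leq1/k$. Set $T(x):=1/k$. The computation in Step~3 now gives~(i).

To prove~(ii), fix $t$ and $k$ with $|t|\leq1/k$. Almost all of $\{x\in B\colon T(x)=1/k\}$ is a countable union of Borel sets $E$ such that $F^1$ is a regular Lagrangian flow on $[-1/k,1/k]\times E$. By~(i) and~\eqref{eq:jac}, the map $F^2_t\circ F^1_s\circ F^2_{-t}$ is a regular Lagrangian flow of $V^1$ on $[-1/k,1/k]\times F^2_t(E)$. By uniqueness it agrees with $F^1$ for a.e.\ initial point, as long as both are defined.
\end{proof}

\begin{remark}
In~\cite[theorem~4.2]{RST} the identity is written for a.e.\ $x$ and all $|s|,|t|\leq T(x)$. For an arbitrary version of $F^1$ this cannot be taken literally: Remark~\ref{rm:version} applies, and $F^1_s(F^2_t(x))$ need not even be defined. We read it as~(ii), since the proof in~\cite{RST} also fixes $t$ before discarding a negligible set of points $x$. Part~(i) identifies, for all $t$ at once, the trajectory through $F^2_t(x)$ that makes~\eqref{eq:comm} true. In the local setting we do not assemble these trajectories into a single version of $F^1$.
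\end{remark}

\appendix

\section{The uniqueness hypothesis}\label{app}

This appendix is not used in the proofs above. It records that their uniqueness hypothesis is always satisfied. The result is due to G.~Crippa and C.~De~Lellis~\cite{CDL} for $W^{1,p}$ fields with $p>1$, and to P.-E.~Jabin~\cite{Jab} for $p=1$. We reproduce their logarithmic estimate in the local form that matches our definitions.

\begin{proposition}
Let $V\in W^{1,1}_{\loc}(\Omega;\R^d)$, and let $F$, $G$ be regular Lagrangian flows of $V$ on $I\times E$ with values in $\Omega$. Then $F$ and $G$ have the same trajectory for a.e.\ $x\in E$.
\end{proposition}

\begin{proof}
By exhaustion and time reversal we may take $I=[0,T]$. Splitting $E$ into countably many pieces, we may assume that all trajectories stay in one compact subset of $\Omega$, of diameter at most $R>0$. In particular $\Leb(E)<\infty$, and after a cutoff $V\in W^{1,1}(\R^d;\R^d)$. Below, $c$ denotes constants depending only on $d$, and $C$ is a constant as in~(b) for both flows.

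For every ball $B$, the mean $V_B$ of $V$ over $B$ satisfies
\[
|V(a)-V_B|\leq c\int_B|DV(z)|\,|z-a|^{1-d}\dd z\qquad\text{for a.e.\ $a\in B$,}
\]
see~\cite[lemma~7.16]{GT}. Let $N$ be the union of the exceptional sets over all balls with rational center and radius. Two distinct points $a,b\notin N$ lie in such a ball of diameter at most $2|a-b|$, so that
\[
|V(a)-V(b)|\leq c\int_{|z|<2|a-b|}\bigl(|DV(a+z)|+|DV(b+z)|\bigr)|z|^{1-d}\dd z.
\]
For $\lambda,\delta>0$ set
\[
g_\lambda:=(|DV|-\lambda)^+,\qquad k_\delta(z):=\frac{\mathbf 1_{B_{2R}}(z)}{|z|^{d-1}(\delta+|z|)},
\]
so that $|DV|\leq\lambda+g_\lambda$ and $\|k_\delta\|_{L^1}=c\log(1+2R/\delta)$. Since $\delta+|z|\leq2(\delta+|a-b|)$ in the last integral, for $a,b\notin N$ with $|a-b|\leq R$ we get
\[
\frac{|V(a)-V(b)|}{\delta+|a-b|}\leq c\bigl(\lambda+(k_\delta*g_\lambda)(a)+(k_\delta*g_\lambda)(b)\bigr).
\]
By Lemma~\ref{lm:null}, for a.e.\ $(s,x)$ this applies to $a=F_s(x)$, $b=G_s(x)$, and the left-hand side then bounds $\partial_s\log(1+|F_s(x)-G_s(x)|/\delta)$. Integrating and using~(b), we obtain for every $s\in[0,T]$
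\[
\int_E\log\Bigl(1+\frac{|F_s-G_s|}{\delta}\Bigr)\dd x\leq cT\Bigl(\lambda\Leb(E)+C\|g_\lambda\|_{L^1}\log\Bigl(1+\frac{2R}{\delta}\Bigr)\Bigr).
\]
Divide by $\log(1+2R/\delta)$ and let $\delta\to0$. Fatou's lemma gives
\[
\Leb(\{F_s\neq G_s\})\leq cTC\|g_\lambda\|_{L^1},
\]
and the right-hand side tends to zero as $\lambda\to\infty$. The claim follows by taking rational $s$ and using the continuity of the trajectories.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amb} L.~Ambrosio, \emph{Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math. \textbf{158} (2004), 227--260.

\bibitem{BT} S.~Bianchini and L.~Talamini, \emph{Rough vector fields with vanishing Lie brackets}, arXiv:2611.24175 (2026).

\bibitem{Bon} P.~Bonicatto, \emph{A general Frobenius' theorem via the transport of currents}, arXiv:2510.21478 (2025).

\bibitem{CT} M.~Colombo and R.~Tione, \emph{On the commutativity of flows of rough vector fields}, J. Math. Pures Appl. \textbf{159} (2022); arXiv:2011.08133.

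\bibitem{CDL} G.~Crippa and C.~De~Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. \textbf{616} (2008), 15--46.

\bibitem{DL} R.J.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{Fug} B.~Fuglede, \emph{Extremal length and functional completion}, Acta Math. \textbf{98} (1957), 171--219.

\bibitem{GT} D.~Gilbarg and N.S.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Jab} P.-E.~Jabin, \emph{Differential equations with singular fields}, J. Math. Pures Appl. \textbf{94} (2010), 597--621; arXiv:1003.5845.

\bibitem{RS} F.~Rampazzo and H.J.~Sussmann, \emph{Commutators of flow maps of nonsmooth vector fields}, J. Differential Equations \textbf{232} (2007), 134--175.

\bibitem{RZ} A.~Rebucci and M.~Zizza, \emph{Geometric interpretation of the vanishing Lie bracket for two-dimensional rough vector fields}, arXiv:2406.02340 (2024).

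\bibitem{RST} C.~Rigoni, E.~Stepanov and D.~Trevisan, \emph{Lie brackets of nonsmooth vector fields and commutation of their flows}, J. London Math. Soc., doi:10.1112/jlms.12597. Statement numbers refer to arXiv:2011.07351.

\end{thebibliography}

\end{document}
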